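# Hadron Yields from Transchemistry beyond the ALCOR Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ALCOR model is usually regarded as the limit of transchemistry for fast hadronization. We show that its accuracy is controlled not by the speed, but by the largest factor $\kappa$ by which the flavour of one quark changes a coalescence rate. For any number of flavours, any net baryon number and any time dependence, the relative entropy between the two sets of yields is at most $\frac38(\kappa-1)^2$ per quark. For $\kappa\to1$ the worst case is $0.081(\kappa-1)^2$. For confining rates we derive closed-form coalescence factors which are exact for dilute flavours and remove the first-order error at any abundance. We prove that the quark counting relations for antibaryon to baryon ratios turn into strict inequalities, under conditions that we verify for Pb+Pb collisions at the SPS.

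## 1 Introduction

Transchemistry describes the hadronization of constituent quark matter by rate equations. It was introduced by Zimányi, Biró, Csörgő and Lévai [1] as the dynamical basis of the algebraic ALCOR model [2]. They passed from the first model to the second by replacing each quark number under the time integrals with one mean value, and concluded that this is a good approximation if hadronization is fast. The same step was used in Ref. [3], and the two models were compared numerically in Ref. [4].

The algebraic form gives parameter-free relations between $K^+/K^-$ and the antibaryon to baryon ratios [5,6]. These have been taken as a signature of sudden coalescence [6].

The rate equations have been solved in special cases. Biró treated a single channel [7]. Lin treated one light flavour at zero net baryon number, and also dilute charm coalescing into mesons, for which he found power-law depletion [8]. Total meson and baryon yields at finite net baryon number were studied in Refs. [9,10]. The equations with mesons only also describe pair formation in population biology. There Gün and Yilmaz solved them for additive rates and for a symmetric case with two types [11]. To our knowledge, no bound on the error of ALCOR has been given, nor a solution that combines unequal flavour rates, baryons and net baryon number.

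The present paper gives both. As in Ref. [1], coalescence is irreversible and diquarks are short-lived. We take the flavour dependence of the rates to be constant during the transition. Reverse reactions and long-lived diquarks, which are included in Ref. [4], are not covered. All yields are primary yields, integrated over momentum.

Section 2 defines the two models. Section 3 bounds their difference, and Section 4 derives improved coalescence factors. Section 5 treats the antibaryon to baryon ratios, and Section 6 applies the results to Pb+Pb collisions.

## 2 Transchemistry and ALCOR

Let $x_a(t)$ and $y_a(t)$ be the numbers of quarks and antiquarks of flavour $a$. We write $x=\sum x_a$, $y=\sum y_a$ and $N=x+y$, with initial values $x_0,y_0,N_0$. A hadron $h$ is labelled by the ordered list of its $|h|$ constituents, and physical yields are sums over orderings. There are three classes of hadrons, $T=M,B,\bar B$, with

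$$
\dot M_{ab}=w_M C_{ab}x_ay_b,\qquad
\dot B_{abc}=\tfrac13w_BC_{abc}x_ax_bx_c,\qquad
\dot{\bar B}_{abc}=\tfrac13w_{\bar B}C_{abc}y_ay_by_c. \tag{1}
$$

The constants $C_h>0$ are symmetric in their indices and include spin degeneracies. Quark conservation gives

$$
\dot x_a=-\Gamma_ax_a,\qquad
\Gamma_a=w_M\sum_bC_{ab}y_b+w_B\sum_{bc}C_{abc}x_bx_c, \tag{2}
$$

and likewise $\dot y_a=-\bar\Gamma_ay_a$.

We call the functions $w_T(t)\ge0$ the *history*. They contain the volume and any flavour-independent medium effect. We require only that all three classes are produced and that no quarks remain at the end. The final yields are denoted by $N_h$, and the class totals by $M,B,\bar B$.

The substitution $w_T(t)\to Lw_T(Lt)$ makes hadronization $L$ times faster and leaves every $N_h$ unchanged. Thus **making a complete hadronization faster does not by itself bring it closer to ALCOR**.

The relevant parameter is the flavour dependence of the rates. Suppose that changing the flavour of one constituent changes $C_h$ by at most a factor $\kappa$, and put $\delta=\kappa-1$. Then

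$$
|\Gamma_a-\Gamma_b|\le\delta\min_c\Gamma_c, \tag{3}
$$

and the same holds for antiquarks.

The ALCOR yields are

$$
N^A_h=g_B^{\,|h|-2}\,C_h\prod_{a\in h}b_ax_a(0), \tag{4}
$$

where $\bar b_ay_a(0)$ is understood for an antiquark. The $b$ factors are fixed by conservation of each quark and antiquark flavour. We fix the baryon factor $g_B$ so that $B+\bar B$ is reproduced. Then $M$, $B$ and $\bar B$ are reproduced separately.

These equations have exactly one solution, by Birch's theorem [12]. The theorem concerns a positive vector $N_h$, positive weights $C_h$ and a set of linear statistics. It states that exactly one vector of the form $C_h\exp(\text{linear combination of the statistics})$ has the same statistics as $N_h$.

We measure the error of ALCOR by

$$
D=\sum_hN_h\ln(N_h/N_h^A).
$$

Take any trial yields $\tilde N_h=c_TC_h\prod_{a\in h}x_a^*$ with the correct class totals. The function $\ln(N^A_h/\tilde N_h)$ is a linear combination of the matched statistics. This gives the standard projection inequality [13],

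$$
\sum_hN_h\ln\frac{N_h}{\tilde N_h}=D+\sum_hN^A_h\ln\frac{N^A_h}{\tilde N_h}\ \ge\ D. \tag{5}
$$

## 3 The Accuracy of the ALCOR Model

**Result 1.** *For every number of flavours, initial state and history,*

$$
D\le\tfrac38\,\delta^2N_0 . \tag{6}
$$

*The supremum over all such systems with a given $\delta$ is, as $\delta\to0$,*

$$
\sup\frac{D}{N_0}=c\,\delta^2+O(\delta^3),\qquad
c=\max_{0<F<1}\frac{F\ln^2F}{8(1-F)}\simeq0.081 . \tag{7}
$$

There are at least $N_0/3$ hadrons. By Pinsker's inequality and eq. (6), ALCOR therefore assigns at most a fraction $3\delta/4$ of them to the wrong species.

**The general bound.** We replace the time by the clocks $u=\ln(x_0/x)$ and $\bar u=\ln(y_0/y)$. Whatever the history,

$$
dM+3\,dB=x_0e^{-u}du,\qquad \Big|\frac{d}{du}\ln\frac{x_a}{x_b}\Big|\le\delta, \tag{8}
$$

where the inequality follows from eq. (3). The same relations hold for antiquarks.

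Put $\xi_a=\ln(x_a/x_a^*)$ and $\omega=\max_a\xi_a-\min_a\xi_a$, and define $\bar\omega$ similarly. Within one class, let $P_t$ be the distribution of the species formed at time $t$, and let $P_*$ be the trial distribution. The final distribution is $\langle P_t\rangle$, averaged over the formation times of that class.

The function $\psi_t(h)=\ln(P_t/P_*)$ equals $\sum_{a\in h}\xi_a$ up to a constant. Its range $R_t$ is at most $3\omega$ for baryons, $3\bar\omega$ for antibaryons and $\omega+\bar\omega$ for mesons.

By Hoeffding's lemma, the relative entropy of $P_t$ and $P_*$, in either order, is at most $R_t^2/8$. Convexity and eq. (5) give

$$
D\le\frac18\int\omega^2(2\,dM+9\,dB)+\frac18\int\bar\omega^2(2\,dM+9\,d\bar B).
$$

Choose $x_a^*$ and $y_a^*$ as the values at $u=1$ and $\bar u=1$. Then $\omega\le\delta|u-1|$. Since $\int_0^\infty(u-1)^2e^{-u}du=1$, eq. (8) yields eq. (6).

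**The sharp constant.** Let $\psi$ be a random variable, with $m=\langle e^\psi\rangle$ and $\Theta=\langle|\psi|^3(1+e^\psi)\rangle$. We first show that, with a universal constant,

$$
\chi(m)\equiv m\ln m-m+1\le\tfrac12\langle\psi\rangle^2+O(\Theta). \tag{9}
$$

For $\Theta\ge1$, convexity gives $\chi(m)\le\langle\chi(e^\psi)\rangle\le1+\Theta\le2\Theta$.

For $\Theta<1$ we have $m\le e+\Theta<4$ and $|\langle\psi\rangle|\le\Theta^{1/3}$. Hölder's inequality, together with $|e^\psi-1-\psi|\le\frac12\psi^2(1+e^\psi)$, gives $m-1=\langle\psi\rangle+O(\Theta^{2/3})$. Eq. (9) then follows from $\chi(m)\le\frac12(m-1)^2+\frac12|m-1|^3$.

Now choose $x_a^*$ so that $\int_0^\infty e^{-u}\xi_a\,du=0$, and $y_a^*$ similarly. Then $\omega\le\delta(1+u)$. Apply eq. (9) to $\psi_t(h)$ and sum over $h$ with the weight $P_*(h)$. We have $|\psi_t|\le R_t$ and $|\sum_hP_*\psi_t|\le\min(R_t,R_t^2/8)\le R_t^{3/2}$. Hence the relative entropy of $\langle P_t\rangle$ with respect to $P_*$ is at most

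$$
\tfrac12{\rm Var}_{P_*}\Big(\sum_{a\in h}\langle\xi_a\rangle\Big)+O(\langle R_t^3\rangle).
$$

By eq. (8), the last terms contribute $O(\delta^3)N_0$ to $D$.

The distribution $P_*$ is at most $\kappa^3$ times one with independent constituents. A variance is at most a quarter of the squared range. Therefore

$$
D\le\frac{\kappa^3}{8}\big[M\Omega_M^2+3B\Omega_B^2+\text{antiquark terms}\big]+O(\delta^3)N_0, \tag{10}
$$

where $\Omega_T=\max_{ab}|\langle\xi_a-\xi_b\rangle_T|$.

Put $v=e^{-u}$. Let $f(v)\in[0,1]$ be the share of the currently captured quarks that goes into baryons. Define $F=3B/x_0=\int_0^1f\,dv$ and $G(v)=\int_0^v(f-F)\,dv'$. For $\zeta=\xi_a-\xi_b$, partial integration gives

$$
F\langle\zeta\rangle_B=-(1-F)\langle\zeta\rangle_M=\int_0^1\frac{d\zeta}{du}\,G(v)\,\frac{dv}{v}.
$$

The function $G$ vanishes at both ends, and its slope lies in $[-F,1-F]$. On a maximal interval $(v_1,v_2)$ where it is positive,

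$$
\int_{v_1}^{v_2}G\,\frac{dv}{v}\le\int_{v_1}^{v_2}\frac{\min\{(1-F)(v-v_1),\,F(v_2-v)\}}{v-v_1}\,dv=(v_2-v_1)F|\ln F|.
$$

Where $G$ is negative, the same bound holds for $|G|$ with $F\to1-F$. Thus $\int_0^1|G|\,dv/v\le J$, where $J$ is the larger of $F|\ln F|$ and $(1-F)|\ln(1-F)|$. With eq. (8),

$$
M\Omega_M^2+3B\Omega_B^2\le\frac{x_0\delta^2J^2}{F(1-F)}\le8c\,x_0\delta^2 .
$$

The antiquark terms are bounded in the same way. This proves the upper bound in eq. (7).

To attain it, take two equally abundant flavours with $x_a=y_a$. Let $C_h=\kappa^n$, where $n$ counts the constituents of the second flavour. Let only mesons form until a fraction $F$ of the quarks remains, and only baryons and antibaryons afterwards.

In ALCOR each constituent then has either flavour with probability $1/2$, independently. In transchemistry the fraction of the second flavour in baryons is $\frac12-\frac{\delta}{4}|\ln F|+O(\delta^2)$. By conservation, the fraction in mesons deviates in the opposite direction, by $F/(1-F)$ times this amount.

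The relative entropy with respect to a product distribution is at least the sum of those of the marginals. Applying Pinsker's inequality to each marginal gives

$$
\frac{D}{N_0}\ge\frac{F\ln^2F}{8(1-F)}\,\delta^2+O(\delta^3).
$$

The choice $F\simeq0.203$ completes the proof of eq. (7).

## 4 Coalescence Factors in the Presence of Net Baryon Number

For explicit yields the history has to be specified. We use the dynamical confinement of Refs. [4,7], in which the cross section is inversely proportional to the colour density. As in ALCOR, a baryon rate is a product of two two-body factors. This gives the *confining rates*

$$
w_M=\frac{w(t)}{N},\qquad w_B=w_{\bar B}=\frac{w(t)}{N^2}. \tag{11}
$$

The arbitrary function $w(t)$ is absorbed into the variable $\tau=\int w\,dt$, which runs from $0$ to $\infty$. From now on a dot denotes $d/d\tau$, and $\Gamma_a$ is a rate per unit $\tau$.

For a reference light flavour $q$ we normalize $C_{qq}=1$ and $C_{qqq}=g$, with $0<g<1$. For a single flavour at zero net baryon number, $B/M=g/6$.

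Put $p=x/N$, $\bar p=y/N$ and $z=p-\bar p$, and assume $z_0>0$. Since $\bar p+p^2\ge3/4$, all capture rates are bounded below, and $N$ decreases exponentially in $\tau$.

For flavour-blind rates we have $\Gamma=\bar p+gp^2$ and $\bar\Gamma=p+g\bar p^2$. Hence

$$
\dot z=\tfrac12(1-g)\,z(1-z^2). \tag{12}
$$

Define

$$
\nu=\frac1{1-g},\qquad A=\frac{1+z}{1+z_0},\qquad \bar A=\frac{1-z}{1-z_0},\qquad Z=\frac z{z_0}.
$$

Differentiation with eq. (12) verifies that

$$
\int_0^\tau\bar p\,d\tau'=\nu\ln\frac ZA,\qquad \int_0^\tau p^2d\tau'=\nu\ln\frac{Z^{1/2}}{\bar A}. \tag{13}
$$

The integrals of $p$ and $\bar p^2$ follow by exchanging $A$ and $\bar A$. The total quark number is $N_0S_0$, with

$$
S_0=(A\bar A)^{\nu g}Z^{-\nu(1+g/2)} .
$$

We return to general rates. Let $f_a=x_a/x$ and $\bar f_a=y_a/y$, and define

$$
\alpha_a=\sum_bC_{ab}\bar f_b(0),\qquad \beta_a=\sum_{bc}C_{abc}f_b(0)f_c(0).
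$$

The constants $\bar\alpha_a,\bar\beta_a$ are obtained by exchanging $f$ and $\bar f$. In the flavour-blind background, a quark with capture rate $\alpha_a\bar p+\beta_ap^2$ survives with probability

$$
S_a=(A/Z)^{\nu\alpha_a}\,(\bar A/Z^{1/2})^{\nu\beta_a}.
$$

For an antiquark one exchanges $A$ and $\bar A$ and uses $\bar\alpha_a,\bar\beta_a$. Inserting these factors into eq. (1) gives

$$
N_h^0=3^{2-|h|}N_0^{1-|h|}\,C_hI_h\prod_{a\in h}x_a(0),\qquad
I_h=\int_{z_0}^1\frac{2\nu\,dz}{z(1-z^2)}\,S_0^{1-|h|}\prod_{a\in h}S_a . \tag{14}
$$

The integrand is a product of powers of $z$, $1+z$ and $1-z$. Thus $I_h$ is the Euler integral of an Appell function $F_1$.

**Result 2.** *Assume the confining rates.*

*(a) Suppose that replacing a constituent $q$ by any other flavour always multiplies $C_h$ by at least $\theta$, where $2/3<\theta\le1$. Let the initial numbers of the other flavours tend to zero. Then $N_h/N_h^0\to1$ for every hadron, including those with several dilute constituents. The flavour dependence of the rates need not be small.*

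*(b) Fix $g$, $z_0$ and any positive initial composition. The ALCOR equations with $C_h$ replaced by $C_hI_h$ reproduce every $N_h$ with relative error $O(\delta^2)$ as $\delta\to0$.*

The unmodified ALCOR model has errors of first order in $\delta$ for these rates, as shown in Section 5.

**Proof of (a).** On any finite interval of $\tau$, the solution depends continuously on the initial state. In the limit, $x_q$ and $y_q$ follow the flavour-blind solution and $x_a/x_a(0)\to S_a$. It remains to control late times.

Put $U=\ln[x_q(0)/x_q]$ and $r_a=x_a/x_q$, and define $\bar U,\bar r_a$ for antiquarks. Since $\Gamma_a\ge\theta\Gamma_q$, we have $r_a\le r_a(0)e^{(1-\theta)U}$. Let $h_0$ be the hadron of the same class made of flavour $q$ only. Then

$$
dN_h=\frac{C_h}{C_{h_0}}\prod_{a\in h}r_a\;dN_{h_0}. \tag{15}
$$

If $h_0$ contains a quark, $dN_{h_0}\le x_q(0)e^{-U}dU$. The analogous bound holds if it contains an antiquark. For mesons we also use $e^{(1-\theta)(U+\bar U)}\le e^{2(1-\theta)U}+e^{2(1-\theta)\bar U}$.

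The yield produced after $\tau$, divided by $\prod r_a(0)$, is therefore at most a constant times $e^{-(3\theta-2)U}+e^{-(3\theta-2)\bar U}$. This tends to zero with growing $\tau$, uniformly in the dilute abundances.

Finally, in the limit we have $\alpha_a,\bar\alpha_a\ge\theta$ and $\beta_a,\bar\beta_a\ge\theta g$. The power of $1-z$ in eq. (14) then exceeds $-1$, so $I_h$ is finite and continuous there.

**Proof of (b).** The variable $\ell=\ln(x/y)$ obeys

$$
\dot\ell=(1-g)\tanh(\ell/2)+O(\delta).
$$

For small $\delta$, both $\ell$ and its flavour-blind counterpart grow at least linearly. The derivative of $\tanh$ between them is then integrable in $\tau$. By Gronwall's inequality, $p$ differs from its flavour-blind value by $O(\delta\tau)$. Consequently $\ln N$ differs by $O(\delta(1+\tau)^2)$.

Define $d\mu_T=Np^i\bar p^{\,j}d\tau$ for the class with $i$ quarks and $j$ antiquarks. Its density differs from the flavour-blind one by $O(\delta(1+\tau)^2e^{-c_1\tau})$, with $c_1>0$.

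Next, $d\ln f_a/d\tau=-(\Gamma_a-\sum_bf_b\Gamma_b)=O(\delta)$, so that $f_a-f_a(0)=O(\delta\tau)$. The right-hand side contains only differences of rates, which are $O(\delta)$. Evaluating it with the initial fractions and the flavour-blind $p$ therefore makes an error $O(\delta^2\tau)$. We obtain

$$
\ln\frac{f_a}{f_a(0)}=\Xi_a+O(\delta^2\tau^2),\qquad \Xi_a=\ln S_a-\sum_bf_b(0)\ln S_b=O(\delta\tau).
$$

Insert this and its antiquark counterpart into $N_h=3^{2-|h|}C_h\int d\mu_T\prod f_a$, and expand the exponential. The factor $e^{-c_1\tau}$ makes all remainders integrable for small $\delta$. Up to a factor depending only on the class,

$$
N_h\propto C_h\prod_{a\in h}f_a(0)\Big[1+\sum_{a\in h}\langle\Xi_a\rangle_T+O(\delta^2)\Big], \tag{16}
$$

where the average uses the flavour-blind $\mu_T$. Expanding eq. (14) gives the same expression with another class factor.

Class factors and factors attached to single constituents are absorbed into $g_B$ and the $b$'s. The weights $C_hI_h$ are thus equivalent to $N_h[1+O(\delta^2)]$. For the weights $N_h$ themselves, the ALCOR solution is exactly $N_h$. The Jacobian of the ALCOR equations in the logarithmic variables is a positive definite Gram matrix, so the solution depends smoothly on the weights. This proves (b).

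## 5 Antibaryon to Baryon Ratios

We now merge $u$ and $d$ into one flavour $q$, assuming isospin symmetric rates, and add strangeness. The quark numbers are written $q,s,\bar q,\bar s$, with $r=s/q$ and $\bar r=\bar s/\bar q$.

Let $B_n$ be the total yield of baryons with $n$ strange quarks. Let $\pi$, $K$ and $\bar K$ be the yields of $q\bar q$, $q\bar s$ and $s\bar q$ mesons. Define

$$
d_K=\frac K{\bar K},\qquad d_n=\frac{\bar B_n/B_n}{\bar B_{n-1}/B_{n-1}}\quad(n=1,2,3).
$$

Eq. (4) gives the relations of Refs. [5,6], namely $d_K=d_1=d_2=d_3$. In transchemistry, eq. (15) gives instead

$$
d_K=\frac{\langle\bar r\rangle_\pi}{\langle r\rangle_\pi},\qquad
\frac{\bar B_n}{B_n}=\frac{\bar B_0}{B_0}\,\frac{\langle\bar r^{\,n}\rangle_{\bar B_0}}{\langle r^n\rangle_{B_0}}, \tag{17}
$$

with averages over the formation times of the indicated hadrons.

**Result 3.** *For every history and $\delta\le1/4$,*

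$$
\ln\frac{d_1}{d_K}=O(\delta),\qquad \ln\frac{d_{n+1}}{d_n}=O(\delta^2),\qquad
\ln\frac{d_1d_3}{d_2^2}=O(\delta^3). \tag{18}
$$

*The constants depend only on a lower bound $F>0$ for $\pi/q_0$, $\pi/\bar q_0$, $B_0/q_0$ and $\bar B_0/\bar q_0$.*

The most robust of the counting rules is therefore $(\bar B_3/B_3)(\bar B_1/B_1)^3\simeq(\bar B_2/B_2)^3(\bar B_0/B_0)$.

To prove eq. (18), note that $\xi=\ln(r/r_0)$ satisfies $|\xi|\le\delta U$. Each average in eq. (17) has a density of at most $e^{-U}/F$ in $U$, or the same in $\bar U$.

Let $W(n)=\ln\langle e^{n\xi}\rangle$ for real $n\in[0,3]$. Its $j$-th derivative is a cumulant of $\xi$ in the measure weighted by $e^{n\xi}$. It is thus bounded by a constant times

$$
\delta^j\,\frac{\langle U^je^{3U/4}\rangle}{\langle e^{-3U/4}\rangle}.
$$

The numerator is at most $4^{j+1}j!/F$. By Jensen's inequality the denominator is at least $e^{-3/(4F)}$. Taking finite differences of the logarithms in eq. (17) gives eq. (18).

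For the confining rates we can also determine the signs, without expanding in $\delta$ or in the strangeness content. Suppose that initially $p\ge p_*>1/2$, $s/x\le\sigma$ and $\bar s/y\le\bar\sigma$. Define $\bar p_*=1-p_*$ and

$$
m=1+\delta\sigma,\qquad \bar m=1+\delta\bar\sigma,\qquad
\eta=\frac{\delta\kappa\sigma}{m},\qquad \bar\eta=\frac{\delta\kappa\bar\sigma}{\bar m},
$$

$$
\rho=\max\Big\{\frac{\bar m\bar p_*+gm^2p_*^2}{p_*+g\bar p_*^2},\ gm^2\Big\},\qquad
\Delta=2-\bar m\bar p_*-\rho(1+mp_*).
$$

**Result 4.** *Assume the confining rates. Suppose that replacing $q$ by $s$ always multiplies $C_h$ by a factor in $(1,\kappa]$.*

*(a) If $m\rho<1$ and $\Delta>0$, then $d_1>d_K$.*

*(b) Suppose in addition that the factor always equals $\kappa$, and that*

$$
p_*(\Delta-\rho\eta)>2g(\bar m\bar p_*)^2\,\bar\eta . \tag{19}
$$

*Then, with $d_A=\bar r_0/r_0$,*

$$
d_1>d_2>d_3>d_A>d_K . \tag{20}
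$$

In case (b), ALCOR absorbs $\kappa$ into its $b$ factors and predicts the value $d_A$ for all four ratios. The scale invariance of ALCOR noted in Ref. [1] is therefore not a symmetry of the rate equations.

For any $\kappa$, any $g<1$ and any $p_*>1/2$, the conditions hold if $\sigma$ and $\bar\sigma$ are small enough. Indeed, at $\sigma=\bar\sigma=0$ we have $\rho<1$ and $\Delta=(1+p_*)(1-\rho)$.

**Proof of (a).** Since $\Gamma_s>\Gamma_q$ and $\bar\Gamma_s>\bar\Gamma_q$, both $r$ and $\bar r$ decrease strictly. The bounds $\sigma,\bar\sigma$ therefore persist, and

$$
\Gamma_q\le\bar m\bar p+gm^2p^2,\qquad \bar\Gamma_q\ge p+g\bar p^2 .
$$

The function $\rho(p+g\bar p^2)-\bar m\bar p-gm^2p^2$ is concave in $p$, because $\rho<1\le m^2$. It is non-negative at $p_*$ and at $1$. Hence $\Gamma_q\le\rho\bar\Gamma_q$ as long as $p\ge p_*$.

The mean capture rate of quarks lies between $\Gamma_q$ and $m\Gamma_q$. That of antiquarks lies between $\bar\Gamma_q$ and $\bar m\bar\Gamma_q$. Since $m\rho<1$, the fraction $p$ increases, and $p\ge p_*$ holds at all times.

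The total rate $H=-\dot N/N$ obeys $\Gamma_q\le H\le(m\rho p+\bar m\bar p)\bar\Gamma_q$. The last bracket decreases with $p$. Consequently

$$
\frac{d}{d\tau}\ln\frac{q^2}{\bar qN}=\bar\Gamma_q+H-2\Gamma_q>0,\qquad
\frac{d}{d\tau}\ln\frac{qN}{\bar q^2}=2\bar\Gamma_q-\Gamma_q-H\ge\Delta\,\bar\Gamma_q>0 . \tag{21}
$$

Thus $dB_0/d\pi\propto q^2/(\bar qN)$ increases, while $d\bar B_0/d\pi\propto\bar q^2/(qN)$ decreases. Chebyshev's inequality for monotone functions gives $\langle r\rangle_{B_0}<\langle r\rangle_\pi$ and $\langle\bar r\rangle_{\bar B_0}>\langle\bar r\rangle_\pi$. With eq. (17), this is $d_1>d_K$.

**Proof of (b).** Now $r=r_0e^{-\delta U}$ and $\bar r=\bar r_0e^{-\delta\bar U}$ exactly. Put $X=(q+\kappa s)/N$ and $Y=(\bar q+\kappa\bar s)/N$, so that $\Gamma_q=Y+gX^2$ and $\bar\Gamma_q=X+gY^2$. Then

$$
dB_0=\tfrac g3\,q_0e^{-U}\varphi\,dU,\qquad d\bar B_0=\tfrac g3\,\bar q_0e^{-\bar U}\bar\varphi\,d\bar U,
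$$

where

$$
\frac1\varphi=\frac{\bar qN}{q^2}(1+\kappa\bar r)+g(1+\kappa r)^2,\qquad
\frac1{\bar\varphi}=\frac{qN}{\bar q^2}(1+\kappa r)+g(1+\kappa\bar r)^2 .
$$

By eq. (21), $\varphi$ increases strictly.

For $\bar\varphi$ we use $-d\ln(1+\kappa r)/d\tau\le\eta\Gamma_q$, its antiquark counterpart, and the bounds $X\ge p_*$ and $Y\le\bar m\bar p_*$. Eqs. (19) and (21) give

$$
\frac{\bar q^2}{N^2}\frac{d}{d\tau}\frac1{\bar\varphi}\ge\bar\Gamma_q\big[X(\Delta-\rho\eta)-2gY^2\bar\eta\big]>0 .
$$

So $\bar\varphi$ decreases strictly. Both functions lie between $0$ and $1/g$.

For $\lambda>0$ define

$$
\Psi(\lambda)=\lambda\int_0^\infty e^{-\lambda U}\varphi\,dU=\varphi(0)+\int_0^\infty e^{-\lambda U}d\varphi,
$$

and define $\bar\Psi$ from $\bar\varphi$ in the same way. Eq. (17) becomes

$$
\frac{\bar B_n}{B_n}=\frac{\bar q_0}{q_0}\,d_A^{\,n}\,\frac{\bar\Psi(1+n\delta)}{\Psi(1+n\delta)} . \tag{22}
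$$

Since $d\varphi>0$, the function $\Psi$ is the Laplace transform of a positive measure. It is decreasing and log-convex. Since $d\bar\varphi<0$, the positive function $\bar\Psi$ is strictly increasing and strictly concave.

Their ratio is therefore strictly increasing and strictly log-concave, which gives $d_1>d_2>d_3>d_A$. Finally, $\bar\Gamma_q>\Gamma_q$ implies $\bar U>U$ for $\tau>0$. Hence

$$
d_K=d_A\,\frac{\langle e^{-\delta\bar U}\rangle_\pi}{\langle e^{-\delta U}\rangle_\pi}<d_A,
$$

and eq. (20) is proved.

For the rates of case (b), eq. (16) also gives the leading term,

$$
\ln\frac{d_1}{d_K}=\delta\,\big[\langle u\rangle_B-\langle u\rangle_M+\langle\bar u\rangle_M-\langle\bar u\rangle_{\bar B}\big]+O(\delta^2),
$$

with flavour-blind averages. The bracket is positive, because $p^2/\bar p$ increases and $\bar p^2/p$ decreases. The first-order error of ALCOR is thus present at every strangeness content.

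## 6 Results for Pb+Pb Collisions

The input of Ref. [1] consists of 390 participants, 1164 quark pairs and a ratio 0.255 of strange to light pairs. It corresponds to $x_0=2334$, $y_0=1164$ and $s_0=\bar s_0\simeq236.5$. We may therefore take $p_*=2/3$, $\sigma=0.102$ and $\bar\sigma=0.204$. Table 1 shows the conditions of Result 4 for two parameter sets.

**Table 1.** Conditions of Result 4 for Pb+Pb collisions.

| $g$ | $\kappa$ | $m\rho$ | $\Delta$ | left side of (19) | right side of (19) |
|---|---|---|---|---|---|
| 1/2 | 3/2 | 0.892 | 0.190 | 0.085 | 0.019 |
| 3/4 | 5/4 | 0.958 | 0.076 | 0.031 | 0.011 |

All conditions hold, and they remain valid when $g$ or $\kappa$ is lowered. In these ranges the inequalities hold at the full strangeness content, **for every duration of the transition**.

To illustrate the size of the effect, we take the dilute limit with $z_0=1/3$, $g=1/2$, $s_0=\bar s_0$, and a factor $\kappa=2$ for each strange constituent. The integrals of eq. (14) are then elementary. With

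$$
J(i,j,l)=\int_{1/3}^1(1+z)^i(1-z)^jz^{-l}\,dz,\qquad l_n=\frac{7+5n}2,
$$

one finds

$$
\frac{\bar B_n}{B_n}=4^n\,\frac{J(n,3+2n,l_n)}{J(3+2n,n,l_n)},\qquad d_K=4\,\frac{J(2,3,6)}{J(3,2,6)} .
$$

**Table 2.** Primary ratios in the dilute example.

| | $\bar B_0/B_0$ | $\bar B_3/B_3$ | $d_K$ | $d_1$ | $d_2$ | $d_3$ |
|---|---|---|---|---|---|---|
| ALCOR | 0.051 | 0.41 | 2 | 2 | 2 | 2 |
| Transchemistry | 0.051 | 0.66 | 1.73 | 2.74 | 2.23 | 2.11 |

The relation $d_1=d_K$ fails here by almost 60%, however sudden the hadronization is.

The SPS ratios collected in Ref. [6] give $d_K=1.8\pm0.2$, $d_1=1.9\pm0.3$, $d_2=1.87\pm0.17$ and $d_3=1.54\pm0.35$, with errors treated as independent. They are compatible both with equality and with a moderate splitting in the order of eq. (20). A quantitative test needs common acceptances and feed-down corrections, and we do not attempt a fit.

## Conclusions

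ALCOR approximates irreversible transchemistry when the coalescence rates depend weakly on flavour. A short hadronization time is neither necessary nor sufficient. Eq. (6) bounds the error for all histories, and eq. (7) gives its sharp leading coefficient.

For confining rates, the replacement $C_h\to C_hI_h$ keeps the algebraic form of the model and reduces its error from first to second order. The same factors solve the rate equations exactly for dilute flavours at finite net baryon number.

The quark counting relations are not equally robust. The kaon relation fails at first order, while the combination $d_1d_3/d_2^2$ is protected up to third order. Under the conditions of Result 4, the deviations have definite signs. A Boltzmann gas with common chemical potentials has $d_K=d_1=d_2=d_3$ for primary hadrons, as ALCOR does. The ordering (20) therefore offers a way to distinguish irreversible coalescence from both descriptions.
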